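\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\DE}{D(\mathcal{E})}
\newcommand{\nE}[1]{\|#1\|_{\mathcal{E}}}

\begin{document}

\title{\bf Dirichlet Processes and Stochastic Calculus for Arbitrary
Quasi-Regular Semi-Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be the Markov process of a quasi-regular semi-Dirichlet
form $(\cE,\DE)$ and let $u\in\DE_{loc}$. With no further hypothesis on the
form, we show that $\tilde u(X_t)-\tilde u(X_0)$ splits uniquely into a
locally square integrable martingale additive functional, a continuous local
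additive functional $Z^{[u]}$ of zero quadratic variation, and the sum of its
jumps of size greater than one. We then prove that the quadratic variation of
$Z^{[u]}$ vanishes under $P_x$ for quasi-every $x$, along every sequence of
partitions by stopping times whose mesh tends to zero. We also obtain It\^o's
formula for every such form, and identify its integral term as a limit of
Riemann sums under $P_x$.
\end{abstract}

\section{Introduction}

Consider a quasi-regular semi-Dirichlet form $(\cE,\DE)$ on $L^2(E;m)$ and
its Markov process $((X_t)_{t\ge0},(P_x)_{x\in E_\Delta})$. Given
$u\in\DE_{loc}$ with quasi-continuous version $\tilde u$, put
$A^{[u]}_t:=\tilde u(X_t)-\tilde u(X_0)$ and
\[
F^{[u]}_t:=\sum_{0<s\le t}(\tilde u(X_s)-\tilde u(X_{s-}))
1_{\{|\tilde u(X_s)-\tilde u(X_{s-})|>1\}}.
\]
This paper concerns the decomposition
\begin{equation}\label{dec}
A^{[u]}_t=Y^{[u]}_t+Z^{[u]}_t+F^{[u]}_t,
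\end{equation}
in which $Y^{[u]}$ is a locally square integrable martingale additive
functional and $Z^{[u]}$ is continuous and of zero quadratic variation. We
determine for which forms it holds, and under which measures and along which
partitions the quadratic variation of $Z^{[u]}$ vanishes.

For a Dirichlet form and $u\in\DE$, Fukushima's theorem writes $A^{[u]}$ as
$M^{[u]}+N^{[u]}$, a martingale plus a functional of zero energy (see
\cite{FOT,MR92}). Kuwae \cite{K10} and Walsh \cite{W} treated
$u\in\DE_{loc}$. The extensions to semi-Dirichlet forms carry additional
hypotheses. Ma, Ma and Sun \cite{MMS} considered local forms that are locally
comparable to Dirichlet forms; this is condition (A2) of Section 3. Oshima
\cite{O} imposed a contraction property, called $(\cE.5)$. Ma, Sun and Wang
\cite{MSW} weakened both to an estimate on products, condition (A1) of
Section 2, and showed that $A^{[u]}$ has a two-term decomposition exactly when
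the jumps of $u$ satisfy their Condition (S). Chen, Ma and Sun \cite{CMS}
proved (\ref{dec}) for all $u\in\DE_{loc}$ under (A1). Under (A2) they also
constructed the integral $\int_0^t\tilde v(X_{s-})dA^{[u]}_s$ and proved
It\^o's formula.

Although these decompositions hold $P_x$-a.s.\ for quasi-every (q.e.) $x$, the
quadratic variation is shown to vanish only in $P_m$-measure and along
deterministic partitions. F\"ollmer's calculus \cite{F1,F2} can be applied
from a given starting point only if it vanishes under $P_x$; see the
discussions in \cite{Kl,W}. This is known for particular processes, again
along deterministic partitions. F\"ollmer, Protter and Shiryaev \cite{FPS} and
F\"ollmer and Protter \cite{FP} treated Brownian motion. Rozkosz \cite{R},
Dupoiron, Mathieu and San Mart\'{\i}n \cite{DMS} and Klimsiak \cite{Kl}
treated uniformly elliptic diffusions on $\mathbb{R}^d$, for which transition
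densities are available. We know of no such result for general forms, even
symmetric ones.

In Section 2 (Theorem \ref{main}) we prove (\ref{dec}) for every
quasi-regular semi-Dirichlet form. We show that, for q.e.\ $x$, the quadratic
variation of $Z^{[u]}$ vanishes under $P_x$ along all partitions by stopping
times, with one exceptional set serving for all partitions. The first
assertion follows from \cite{CMS} once we observe that (A1) always holds. The
second takes most of the work. It rests on an inequality for sectorial Markov
chains (Proposition \ref{chain}), which bounds the expected sum of squared
increments along arbitrary stopping times in terms of the energy. Two classical
ideas lie behind its proof. As in Hansson's proof of the strong capacitary
inequality \cite{H}, the generator is placed on the coarser of two scales. In
the absence of symmetry only one order of the scales is available. We make up
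for this with a fractional integral kernel, using the small sector angle of
fractional powers (cf.\ \cite{Ka}).

In Section 3 we show that (A2) always holds as well, by means of the
$h$-transform of Ma and R\"ockner \cite{MR95}. The stochastic calculus of
\cite{CMS} therefore applies to every quasi-regular semi-Dirichlet form. We
also prove that the integral in It\^o's formula is a limit of Riemann sums
under $P_x$.

In Section 4 we give examples. They show in particular that stopping times
cannot be replaced by arbitrary random times, and that (A2) has no global
version.

\section{Decomposition of $\tilde u(X_t)-\tilde u(X_0)$ under $P_x$}

Our setting is that of \cite{CMS,MSW}, where the definitions of additive
functionals (AFs) and local AFs can be found. Results of \cite{CMS} are
numbered as in its arXiv version. The space $E$ is a metrizable Lusin space,
$m$ is a $\sigma$-finite measure on it, and $X$ is an $m$-tight special
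standard process properly associated with $(\cE,\DE)$, with filtration
$(\mathcal{F}_t)$ and lifetime $\zeta$. Functions vanish at the cemetery
$\Delta$. We write $\nE{u}:=\cE_1(u,u)^{1/2}$ and fix $K\ge1$ such that
$|\cE_1(u,v)|\le K\nE{u}\nE{v}$. The semi-Dirichlet property says (see
\cite[Section I.4]{MR92}) that for $u\in\DE$ and $a\ge0$,
\begin{equation}\label{semi}
u\wedge a\in\DE,\qquad \cE(u\wedge a,(u-a)^+)\ge0 .
\end{equation}

Let $G_\alpha$ and $\hat G_\alpha$ be the resolvent and the co-resolvent. Fix
$\phi\in L^1(E;m)$ with $0<\phi\le1$, and let $h$ and $\hat h$ be
quasi-continuous versions of $G_1\phi$ and $\hat G_1\phi$. For a quasi-open
set $V$, let $\tau_V$ be its exit time and $X^V$ the part process, with
resolvent kernels $R^V_\alpha$. This process is associated with the restriction
of $\cE$ to $\DE_V:=\{u\in\DE:\tilde u=0\text{ q.e.\ on }V^c\}$, which is again
a quasi-regular semi-Dirichlet form \cite{K08}. A subscript $b$ indicates
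bounded elements.

Let $\Theta$ be the family of q.e.\ increasing sequences of quasi-open sets
whose union is $E$ q.e. It is stable under termwise intersection, and
$\tau_{E_n}\uparrow\zeta$ $P_x$-a.s.\ for q.e.\ $x$ whenever
$\{E_n\}\in\Theta$. A function $u$ belongs to $\DE_{loc}$ if there are
$\{U_n\}\in\Theta$ and $u_n\in\DE$ with $u=u_n$ a.e.\ on $U_n$. Put
$I(\zeta):=[\![0,\zeta[\![\,\cup[\![\zeta_i]\!]$, where $\zeta_i$ is the totally
inaccessible part of $\zeta$. We denote by $\mathcal{M}^{I(\zeta)}_{loc}$ the
local AFs that are locally square integrable martingales on $I(\zeta)$. We
denote by $\mathcal{L}_c$ the local AFs $Z$ for which there is
$\{E_n\}\in\Theta$ such that each $Z_{\cdot\wedge\tau_{E_n}}$ is continuous and
has zero quadratic variation in $P_m$-measure along uniform grids.

A \emph{random partition in} $[0,T]$ is a sequence $\pi$ of
$(\mathcal{F}_t)$-stopping times $0=\sigma_0\le\sigma_1\le\dots\le T$ that is
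a.s.\ eventually constant. It is a partition \emph{of} $[0,T]$ if it reaches
$T$. For a process $U$ we set
\[
|\pi|:=\sup_k(\sigma_{k+1}-\sigma_k),\qquad
Q_\pi(U):=\sum_k(U_{\sigma_{k+1}}-U_{\sigma_k})^2 .
\]

\begin{thm}\label{main}
Let $(\cE,\DE)$ be any quasi-regular semi-Dirichlet form and let
$u\in\DE_{loc}$.

(i) There are $Y^{[u]}\in\mathcal{M}^{I(\zeta)}_{loc}$ and
$Z^{[u]}\in\mathcal{L}_c$, unique up to equivalence of local AFs, such that
(\ref{dec}) holds $P_x$-a.s.\ for q.e.\ $x$. There is $\{E_n\}\in\Theta$ such
that each $Y^{[u]}_{\cdot\wedge\tau_{E_n}}$ is a square integrable
$P_x$-martingale for q.e.\ $x$.

(ii) One can choose $\{E_n\}$ and an exceptional set $\mathcal{N}$ so that the
following holds for all $n$, all $x\in E_n\setminus\mathcal{N}$ and all $T>0$.
If $\pi_l$ are random partitions in $[0,T]$ with $|\pi_l|\to0$ in
$P_x$-probability, then
\[
Q_{\pi_l}\big(Z^{[u]}_{\cdot\wedge\tau_{E_n}}\big)\to0
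\quad\text{in $P_x$-probability.}
\]
In particular, for q.e.\ $x$, $Q_{\pi_l}(Z^{[u]})\to0$ in $P_x$-probability on
$\{T<\zeta\}$.
\end{thm}

Assertion (i) is proved in \cite[Theorem 2.2]{CMS} under the following
hypothesis.

\medskip\noindent{\bf (A1)} \emph{There are $\{V_n\}\in\Theta$ and locally
bounded functions $C_n$ such that $u,v\in\DE_{V_n,b}$ implies $uv\in\DE$ and
$\cE(uv,uv)\le C_n(\|u\|_\infty+\|v\|_\infty)\,(\nE{u}^2+\nE{v}^2)$.}
\medskip

The proof of the theorem needs several preparations. The first shows that (A1)
is no restriction.

\begin{lem}\label{alg}
If $u,v\in\DE_b$, then $uv\in\DE$ and
\[
\nE{uv}\le4K(\|v\|_\infty\nE{u}+\|u\|_\infty\nE{v}).
\]
Hence (A1) holds with $V_n=E$ and $C_n(s)=32K^2s^2$.
\end{lem}

\begin{proof}
For $a\ge0$, (\ref{semi}) gives $\nE{(u-a)^+}^2\le\cE_1(u,(u-a)^+)$, so
$\nE{(u-a)^+}\le K\nE{u}$. The same holds for $-u$. Now
\[
u^2=2\int_0^{\|u\|_\infty}[(u-a)^++(-u-a)^+]\,da .
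\]
The Riemann sums of the right side converge to $u^2$ in $L^2$, and their
$\nE{\cdot}$-norms are at most $4K\|u\|_\infty\nE{u}$. By weak compactness
\cite[Lemma I.2.12]{MR92}, $u^2$ lies in $\DE$ and satisfies the same bound.
To finish, normalize $\|u\|_\infty=\|v\|_\infty=1$ and use
$4uv=(u+v)^2-(u-v)^2$.
\end{proof}

\subsection{An Inequality for Sectorial Markov Chains}

In this subsection $(V,m)$ is a $\sigma$-finite measure space and $P$ is a
sub-Markovian kernel on $V$ that induces a bounded operator on $L^2(m)$. We put
$D(f,g):=(f-Pf,g)$ and assume that
\begin{equation}\label{sector}
|f|_D^2:=D(f,f)\ge0,\qquad |D(f,g)|\le K|f|_D|g|_D,\qquad f,g\in L^2(m).
\end{equation}
The letter $C$ denotes constants depending only on $K$. Define
$\beta\in(0,1)$ and a kernel $k$ by
\[
\tan\frac{\pi\beta}{2}=\frac1{2K},\qquad
k(t):=\beta(1+\beta)\,t^{\beta-1}1_{\{t>0\}}.
\]

\begin{lem}\label{frac}
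Let $p\mapsto f_p$ be a bounded measurable map from $(0,1)$ to $L^2(m)$, and
let $\chi(p)$ be either $1$ or $(1+\beta)p^\beta$. Then
\[
\Big|\int_0^1\chi(p)f_p\,dp\Big|_D^2\le
C\int_0^1\!\!\int_0^1k(p'-p)D(f_{p'},f_p)\,dp\,dp'.
\]
\end{lem}

\begin{proof}
Write $\int_0^1e^{-i\xi p}f_p\,dp=r_\xi+is_\xi$ with $r_\xi,s_\xi$ real, and put
$n(\xi):=|r_\xi|_D^2+|s_\xi|_D^2$. This function is bounded and, by
Plancherel's theorem, integrable. The Fourier transform of
$e^{-\varepsilon t}k(t)$ is $\Gamma(2+\beta)(\varepsilon+i\xi)^{-\beta}$.
Letting $\varepsilon\downarrow0$, we find that the double integral equals
\[
\frac{\Gamma(2+\beta)}{2\pi}\int_{\mathbb{R}}\mathrm{Re}\Big\{(i\xi)^{-\beta}
\big[n(\xi)+i(D(r_\xi,s_\xi)-D(s_\xi,r_\xi))\big]\Big\}d\xi .
\]
By (\ref{sector}), $|D(r_\xi,s_\xi)-D(s_\xi,r_\xi)|\le Kn(\xi)$. By the choice
of $\beta$, the integrand is therefore at least
$\frac12\cos(\pi\beta/2)|\xi|^{-\beta}n(\xi)$. On the other hand, the Fourier
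transform of $\chi1_{(0,1)}$ is bounded by $C/(1+|\xi|)$. By Parseval's formula
and the Cauchy--Schwarz inequality,
\[
\Big|\int_0^1\chi f_p\,dp\Big|_D^2\le
C\int\frac{|\xi|^\beta\,d\xi}{(1+|\xi|)^2}\int|\xi|^{-\beta}n(\xi)\,d\xi .
\qedhere
\]
\end{proof}

\begin{prop}\label{chain}
Let $\nu$ be a finite measure such that $\sum_{j\ge0}\nu P^j=\psi\cdot m$, where
$\psi\in L^1(m)$ and $0\le\psi\le\lambda$. Let $(\xi_j)_{j\ge0}$ be a Markov
chain with respect to some filtration, with kernel $P$ and initial measure
$\nu$, which is sent to $\Delta$ when it is killed. Then for every bounded
$v\in L^2(m)$ and all finite stopping times $\sigma_0\le\sigma_1\le\cdots$,
\begin{equation}\label{key}
E_\nu\sum_k\big(v(\xi_{\sigma_{k+1}})-v(\xi_{\sigma_k})\big)^2
\le C\big(\lambda|v|_D^2+|v|_D|\psi v|_D\big).
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1. An adapted sequence of intervals.} The lifetime $\ell$ of the
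chain is finite because $\psi\in L^1$. Call $0$, $\ell$ and the times
$\sigma_k\wedge\ell$ \emph{sampling times}. It suffices to bound the sum of
squared increments between consecutive sampling times. Let
\[
\mathcal{I}:=\{[c-r,c+r]:\ r\in2^{\mathbb{Z}},\ c\in\tfrac r{16}\mathbb{Z}\}.
\]
A point lies in at most $33$ intervals of $\mathcal{I}$ of a given length.

Put $\xi_{-1}:=\Delta$, $I_{-1}:=\{0\}$ and $\eta_j:=v(\xi_j)$. For
$0\le j\le\ell$ we define intervals $I_j=[c_j-r_j,c_j+r_j]$ containing
$\eta_j$. At a sampling time, $I_j:=\{\eta_j\}$. At any other time,
$I_j:=I_{j-1}$ if $\eta_j\in I_{j-1}$. In the remaining case we call $j$ a
\emph{growth time}. Then $d_j:=|\eta_j-c_{j-1}|>r_{j-1}$, and we choose
$I_j\in\mathcal{I}$ by a fixed rule so that
\[
4d_j\le r_j<8d_j,\qquad |c_j-\eta_j|\le r_j/32 .
\]
At a growth time $I_j\supset I_{j-1}$. Also
$d_j\le2\|v\|_\infty+d_j/32$, so all the intervals lie in a fixed bounded
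interval $(-c_*,c_*)$.

Let $g_j:=(\eta_j-c_{j-1})^2-(\eta_j-c_j)^2$. Then $g_j\ge0$ for all $j$, and
$g_j\ge\frac{15}{16}d_j^2\ge r_j^2/70$ at growth times. If $\sigma<\sigma'$ are
consecutive sampling times, then $\eta_\sigma\in I_{\sigma'-1}$, so
$(\eta_{\sigma'}-\eta_\sigma)^2\le2g_{\sigma'}+2r_{\sigma'-1}^2$. The radius
$r_{\sigma'-1}$ is either zero or was chosen at a growth time in
$(\sigma,\sigma')$. Thus, if we set
\[
G:=E_\nu\sum_{j=0}^\ell g_j,\qquad
L:=E_\nu\sum_{j=0}^\ell|I_j|^21_{\{I_j\ne I_{j-1}\}},
\]
then $G<\infty$, $L\le280\,G$, and the left side of (\ref{key}) is at most
$140\,G$.

\medskip
{\it Step 2. The measure of one transition.} Define a finite measure $\Pi$ on
quadruples $(x_0,J_0,x_1,J_1)$ by
\[
\Pi[\,f\,]:=E_\nu\sum_{j=0}^\ell f(\xi_{j-1},I_{j-1},\xi_j,I_j).
\]
The sequence $(\xi_j,I_j)$ starts and ends at $(\Delta,\{0\})$, so $(x_0,J_0)$
and $(x_1,J_1)$ have the same distribution under $\Pi$. By the Markov property,
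$J_0$ and $x_1$ are conditionally independent given $x_0$. For a function $f$
on $V\cup\{\Delta\}$ we write $f_i:=f(x_i)$ and $\delta f:=f_1-f_0$. If $f,g$
are bounded and vanish at $\Delta$, and $f\in L^2(m)$, then
\begin{equation}\label{PiD}
\Pi[f_1\,\delta g]=D(f,\psi g)=-\Pi[g_0\,\delta f],\qquad
\Pi[(\delta v)^2]=2D(v,\psi v).
\end{equation}

For $J\in\mathcal{I}$ let $w_J(x):=\Pi(J_0=J\mid x_0=x)$. We choose versions
with $\sum_Jw_J\le1$ and such that $w_J(x)=0$ unless $x\in V$ and
$v(x)\in J\subset(-c_*,c_*)$. The two properties of $\Pi$ just noted give, for
bounded $f$,
\begin{equation}\label{source}
\Pi[f_1\,\delta w_J]=\Pi[f_1(1_{\{J_1=J\}}-1_{\{J_0=J\}})].
\end{equation}
Let $c(J)$ be the centre of $J$ and put $e:=\sum_Jw_J\,(v-c(J))$. Since
$\Pi[(v_1-c(J_1))^2]=\Pi[(v_0-c(J_0))^2]$, we have
\begin{equation}\label{gain}
G=\Pi[(\delta v)^2]+2\Pi[e_0\,\delta v]=2D(v,\psi v)-2D(v,\psi e).
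\end{equation}
It remains to estimate $|\psi e|_D$.

\medskip
{\it Step 3. Quantiles.} Let $U_J$ be the distribution function of the uniform
law on $J\in\mathcal{I}$, and put $U_J:=0$ when $J$ is a single point. Let
$\Lambda(t):=(t^+)^{1+\beta}$. For $z\in\mathbb{R}$ and $0<p<1$ define
\[
H(x,z):=\sum_Jw_J(x)U_J(z),\qquad
q_p(x):=\mathrm{Leb}\{z<v(x):H(x,z)>p\},
\]
and
\begin{align*}
a(x)&:=\int_0^1q_p(x)\,dp=\int_{-c_*}^{v(x)}H(x,z)\,dz,\\
b(x)&:=\int_0^1(1+\beta)p^\beta q_p(x)\,dp=\int_{-c_*}^{v(x)}\Lambda(H(x,z))\,dz.
\end{align*}
Lemma \ref{frac} with $f_p=\psi q_p$, together with (\ref{PiD}), gives
\begin{equation}\label{lower}
|\psi a|_D^2+|\psi b|_D^2\le C\,\Pi[\psi_1\Xi],\qquad
\Xi:=\int_0^1\!\!\int_0^1k(p'-p)\,q_{p'}(x_1)\,\delta q_p\,dp\,dp'.
\end{equation}

Write $H_i(z):=H(x_i,z)$. For $s,t\ge0$ we have
$\int_0^s\int_0^tk(p'-p)\,dp\,dp'=\Lambda(s)-\Lambda(s-t)$. Hence, by Fubini's
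theorem,
\[
\begin{split}
\Xi=b_1\,\delta v+\int_{-c_*}^{v_1}\Big\{&\int_{-c_*}^{v_0}
\Lambda(H_1(z')-H_0(z))\,dz\\
&-\int_{-c_*}^{z'}\Lambda(H_1(z')-H_1(z))\,dz\Big\}dz'.
\end{split}
\]
Let $B(t,s):=\Lambda(t+s)-\Lambda(t)-\Lambda'(t)s\ge0$. We bound the first inner
integral by the sum of the integrals over $\{z<z'\}$ and $\{z'<z<v_0\}$, and
expand $\Lambda$ on the former set. This yields
\begin{equation}\label{split}
\Xi\le b_1\,\delta v+\int\kappa(x_1,z)\,\delta H(z)\,dz+\Xi_1+\Xi_0,
\end{equation}
where
\begin{align*}
\kappa(x,z)&:=1_{\{z<v(x)\}}\int_z^{v(x)}\Lambda'(H(x,z')-H(x,z))\,dz',\\
\Xi_1&:=\iint_{z<z'<v_1}B(H_1(z')-H_1(z),\delta H(z))\,dz\,dz',\\
\Xi_0&:=\iint_{z'<z<v_0}\Lambda(H_1(z')-H_0(z))\,dz\,dz'.
\end{align*}
Note that $0\le\kappa(x,z)\le2(v(x)-z)^+$ and $v_1\in J_1$. By (\ref{source}),
\begin{equation}\label{linear}
\begin{split}
\Pi\Big[\psi_1\int\kappa(x_1,z)\,\delta H(z)\,dz\Big]
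&=\Pi\Big[\psi_1\int\kappa(x_1,z)(U_{J_1}(z)-U_{J_0}(z))\,dz\Big]\\
&\le\lambda\,\Pi[|J_1|^2;J_1\ne J_0]=\lambda L .
\end{split}
\end{equation}

\medskip
{\it Step 4. The remainders.} We claim that
\begin{equation}\label{rem}
\Pi[\Xi_i]\le C\big(L+\Pi[(\delta v)^2]\big),\qquad i=0,1.
\end{equation}
For $t,s\ge0$ let $\gamma(t,s):=s^2(t+s)^{\beta-1}$, with $\gamma(0,0):=0$. This
function decreases in $t$, increases in $s$, and satisfies
\begin{equation}\label{g1}
\gamma(\varepsilon t,s)\le\varepsilon^{\beta-1}\gamma(t,s)\quad
(0<\varepsilon\le1),\qquad \Lambda(s-t)\le2\gamma(t,s).
\end{equation}
For $t\ge0$ and $s\in\mathbb{R}$ we also have
\begin{equation}\label{g2}
B(t,s)\le C\gamma(t,|s|),\qquad\text{and}\quad
\gamma(t,|s|)\le CB(t,s)\ \text{ if }t+s\ge0.
\end{equation}
Indeed, by homogeneity it is enough to take $t+|s|=1$, and then Taylor's
formula near $s=0$ and compactness give (\ref{g2}). Finally, the
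Cauchy--Schwarz and H\"older inequalities show that for weights
$\vartheta_J>0$,
\begin{equation}\label{g3}
\gamma\Big(\sum_Jt_J,\sum_Js_J\Big)\le
\Big(\sum_J\vartheta_J\Big)^\beta\sum_J\vartheta_J^{-\beta}\gamma(t_J,s_J).
\end{equation}

Put $w_{J,i}:=w_J(x_i)$ and $\rho_i(z):=\sum_{J\ni z}w_{J,i}/|J|$. Every $J$
with $w_{J,i}>0$ contains $v_i$, so
\[
H_i(z')-H_i(z)\ge(z'-z)\rho_i(z),\qquad z<z'<v_i .
\]
By (\ref{g2}), the integrand of $\Xi_1$ is at most
$C\gamma((z'-z)\rho_1(z),|\delta H(z)|)$. The integrand of $\Xi_0$ is at most
\[
\Lambda\big(|\delta H(z')|-(z-z')\rho_0(z')\big)
\le2\gamma\big((z-z')\rho_0(z'),|\delta H(z')|\big).
\]
In each case we integrate over the larger of the two variables, using
(\ref{g1}). With $y:=v_i-z$, we obtain
\begin{equation}\label{one}
\Xi_i\le C\int_{-\infty}^{v_i}y\,\gamma(y\rho_i(z),|\delta H(z)|)\,dz .
\end{equation}

Since $|\delta H|\le1$, the range $y\le2|\delta v|$ contributes at most
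$C(\delta v)^2$. Suppose that $y>2|\delta v|$, so that
$z<v_0\wedge v_1-y/2$. Let $\mathcal{J}(z)$ be the family of $J\in\mathcal{I}$
that contain $z$ and at least one of $v_0,v_1$. If $J\notin\mathcal{J}(z)$, then
either $w_{J,0}=w_{J,1}=0$ or $J$ lies to the right of $z$. Hence, with
$\vartheta_J:=y/|J|$,
\[
|\delta H(z)|\le\sum_{J\in\mathcal{J}(z)}|\delta w_J|,\qquad
y\rho_i(z)=\sum_{J\in\mathcal{J}(z)}\vartheta_Jw_{J,i}.
\]
Every $J\in\mathcal{J}(z)$ has $\vartheta_J\le2$, and so
$\sum_{J\in\mathcal{J}(z)}\vartheta_J\le132$. By (\ref{g3}) and (\ref{g1}),
\[
y\,\gamma(y\rho_i(z),|\delta H(z)|)
\le Cy\sum_{J\in\mathcal{J}(z)}\vartheta_J^{-1}\gamma(w_{J,i},|\delta w_J|)
\le C\sum_{J\ni z}|J|\,\gamma(w_{J,i},|\delta w_J|).
\]
Also $\gamma(w_{J,0},|\delta w_J|)\le2\gamma(w_{J,1},|\delta w_J|)$. Integrating
over $z$ in (\ref{one}) and using (\ref{g2}), we get
\[
\Xi_i\le C(\delta v)^2+C\sum_J|J|^2B(w_{J,1},-\delta w_J).
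\]
Now $\Pi[\Lambda(w_{J,0})]=\Pi[\Lambda(w_{J,1})]$, so (\ref{source}) gives
\[
\Pi[B(w_{J,1},-\delta w_J)]=\Pi[\Lambda'(w_{J,1})\,\delta w_J]
\le2\,\Pi(J_1=J\ne J_0).
\]
Multiplying by $|J|^2$ and summing over $J$ proves (\ref{rem}).

\medskip
{\it Step 5. Conclusion.} By (\ref{PiD}),
$\Pi[\psi_1b_1\,\delta v]=D(\psi b,\psi v)\le K|\psi b|_D|\psi v|_D$. We combine
this with (\ref{lower})--(\ref{rem}) and absorb $|\psi b|_D$ into the left side.
The result is
\[
|\psi a|_D^2\le C\big(|\psi v|_D^2+\lambda L+\lambda D(v,\psi v)\big)
\le C\big(|\psi v|_D^2+\lambda G+\lambda^2|v|_D^2\big).
\]
Steps 3 and 4 apply equally to $-v$ and the reflected intervals. They give the
same bound for $|\psi a^-|_D^2$, where
$a^-:=\sum_Jw_J\int_v^\infty(1-U_J(z))\,dz$. Since $e=a-a^-$, (\ref{gain})
yields
\[
G\le C|v|_D\big(|\psi v|_D+\lambda|v|_D+\sqrt{\lambda G}\big).
\]
As $G<\infty$, this proves (\ref{key}).
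\end{proof}

\subsection{Proof of the Theorem}

Let $V$ be a quasi-open set on which $\hat h\le\lambda$. Let
$\psi:=\hat G^V_1\phi$, where $\hat G^V_\alpha$ is the co-resolvent of the part
form. Then $\psi\in\DE_V\cap L^1(m)$ and $0\le\psi\le\lambda$. Let $\hat S_V$ be
the family of measures $\mu$ of finite energy integral for the part form whose
1-co-potential satisfies $\hat U^V_1\mu\le c_\mu\psi$ for some constant
$c_\mu$. We use the following fact \cite[Theorem A.3]{MMS}: a Borel subset of
$V$ that is null for every $\mu\in\hat S_V$ is exceptional. It extends to nearly
Borel sets, since these agree with Borel sets up to exceptional sets.

\begin{lem}\label{cont}
For $v\in\DE_{V,b}$ there is a nearly Borel function $\Psi_v\ge0$ with the
following two properties. For q.e.\ $x\in V$, all $T>0$ and all random
partitions $\pi$ in $[0,T]$,
\begin{equation}\label{c1}
E_x\,Q_\pi(\tilde v(X^V))\le e^T\Psi_v(x).
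\end{equation}
For all $\mu\in\hat S_V$,
\begin{equation}\label{c2}
\int\Psi_v\,d\mu\le Cc_\mu\big(\lambda\nE{v}^2+\nE{v}\nE{\psi v}\big).
\end{equation}
\end{lem}

\begin{proof}
Take for $v$ a bounded Borel quasi-continuous version. Let
$\alpha\in\mathbb{N}$ and $P:=\alpha R^V_{\alpha+1}$. Since
$\cE_1(Pf,g)=\alpha(f-Pf,g)$ for $g\in\DE_V$,
\[
\alpha D(f,g)=\cE_1(Pf,Pg)+\alpha(f-Pf,g-Pg),\qquad f,g\in L^2(V;m).
\]
So (\ref{sector}) holds, with the same $K$ for every $\alpha$. For $f\in\DE_V$
we have
\[
\alpha|f|_D^2=\cE_1(Pf,f)\le K\nE{Pf}\nE{f}\le K\sqrt\alpha\,|f|_D\nE{f},
\]
that is, $\alpha|f|_D^2\le K^2\nE{f}^2$. Since $\sum_{j\ge1}P^j=\alpha R^V_1$,
the measure $\nu:=\alpha^{-1}(\phi\cdot m)P$ satisfies
$\sum_{j\ge0}\nu P^j=\psi\cdot m$.

Extend $P$ to a Markov kernel on $V\cup\{\Delta\}$ with $\Delta$ absorbing. Put
$W_0:=0$ and
\[
W_{n+1}(x,z):=\max\big\{P[W_n(\cdot,z)](x),\
(v(x)-z)^2+P[W_n(\cdot,v(x))](x)\big\}.
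\]
These functions are continuous in $z$ and universally measurable in $x$. By
backward induction, $W_n(x,z)$ is the largest expected sum of squared increments
of $v$ that can be collected by sampling the chain at stopping times before time
$n$, when the chain starts at $x$ and the last sampled value is $z$. This value
does not depend on the filtration, and a Markov rule attains it.

Let $\Psi^\alpha(x):=\sup_nW_n(x,v(x))$. This function is bounded, because
$P1_V\le\alpha/(\alpha+1)$. The recursion gives $W_n(x,z)\ge W_n(x,v(x))$, and
hence $P\Psi^\alpha\le\Psi^\alpha$. Thus $P\Psi^\alpha=R^V_1f_\alpha$, where
$f_\alpha:=\alpha(\Psi^\alpha-P\Psi^\alpha)\ge0$. For $\mu\in\hat S_V$,
\[
\int P\Psi^\alpha d\mu=\int f_\alpha\,\hat U^V_1\mu\,dm
\le c_\mu\int f_\alpha\psi\,dm=c_\mu\,\alpha\int\Psi^\alpha d\nu .
\]
By Proposition \ref{chain}, the last quantity is bounded by the right side of
(\ref{c2}). Fatou's lemma now gives (\ref{c2}) for
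$\Psi_v:=\liminf_{\alpha\to\infty}P\Psi^\alpha$, which is nearly Borel as a lower
limit of 1-excessive functions.

Let $x$ be such that $v(X^V)$ is $P_x$-a.s.\ right continuous; this holds for
q.e.\ $x$. By monotone convergence it suffices to prove (\ref{c1}) for finitely
many stopping times $\sigma_k$. Kill $X^V$ at an independent exponential time of
rate $1$, and observe it at the jump times of an independent Poisson process of
rate $\alpha$. This gives a chain with kernel $P$ and initial law $P(x,\cdot)$.
The index of the first observation after $\sigma_k$ is a stopping time for the
enlarged filtration of this chain. The expected sum of squared increments along
these indices is therefore at most $P\Psi^\alpha(x)$. As $\alpha\to\infty$, it
converges to the expected sum along $(\sigma_k)$ for the killed process, and the
latter is at least $e^{-T}E_xQ_\pi(v(X^V))$.
\end{proof}

\begin{lem}\label{part}
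Let $v\in\DE_{V,b}$. There is a continuous AF $N$ of $X^V$ such that the
following holds for q.e.\ $x\in V$. The process
$M:=\tilde v(X^V)-\tilde v(X_0)-N$ is a square integrable $P_x$-martingale, and
$E_xQ_{\pi_l}(N)\to0$ for all random partitions $\pi_l$ in $[0,T]$ with
$|\pi_l|\to0$ in $P_x$-probability.
\end{lem}

\begin{proof}
The functions $\alpha R^V_{\alpha+1}v$ are bounded by $\|v\|_\infty$ and converge
to $v$ in $\nE{\cdot}$ as $\alpha\to\infty$ \cite[Theorem I.2.13]{MR92}. Choose
among them a sequence $v_k$ with $\nE{v-v_k}\le8^{-k}$. By Lemma \ref{alg}, the
norms $\nE{\psi(v-v_k)}$ are bounded. Put $\Psi_k:=\Psi_{v-v_k}$. By (\ref{c2}),
$\sum_k4^k\Psi_k$ is integrable for every $\mu\in\hat S_V$, and so it is finite
q.e. Fix $x$ at which this sum is finite and (\ref{c1}) holds for all $v-v_k$.

We have $v_k=R^V_1f_k$ with $f_k$ bounded. Put
\[
N^k_t:=\int_0^t(v_k-f_k)(X^V_s)\,ds,\qquad
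M^k_t:=v_k(X^V_t)-v_k(X_0)-N^k_t .
\]
Then $M^k$ is a square integrable martingale. The quadratic variation of the
semimartingale $(v_k-v_l)(X^V)$ is $[M^k-M^l]$. Hence (\ref{c1}) and Fatou's
lemma give
\[
E_x(M^k_T-M^l_T)^2\le2e^T(\Psi_k(x)+\Psi_l(x)).
\]
Thus $M^k$ converges to a square integrable martingale $M$, and
$E_x(M_T-M^k_T)^2\le2e^T\Psi_k(x)$. Let $N:=\tilde v(X^V)-\tilde v(X_0)-M$. By
(\ref{c1}) and the orthogonality of martingale increments,
\begin{equation}\label{unif}
E_xQ_\pi(N-N^k)\le6e^T\Psi_k(x)
\end{equation}
for every random partition $\pi$ in $[0,T]$.

Apply (\ref{unif}) to the first time at which $|N-N^k|$ exceeds $1/k$, truncated
at $T$. The Borel--Cantelli lemma shows that $N^k\to N$ locally uniformly,
$P_x$-a.s. So $N$ is continuous and has the version $\liminf_kN^k$, which does
not depend on $x$ and is additive on the set of convergence. Finally, with
$c_k:=\|v_k-f_k\|_\infty$,
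\[
E_xQ_\pi(N)\le12e^T\Psi_k(x)+2c_k^2\,T\,E_x|\pi| .
\]
Take $\pi=\pi_l$, let $l\to\infty$, and then let $k\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(i).} Condition (A1) holds by Lemma
\ref{alg}, so \cite[Theorem 2.2]{CMS} applies.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(ii).} Let $V_n:=\{\hat h<n\}$ and
$h_n:=R^{V_n}_1\phi$. The sets $\{h_n>1/n\}$ form an element of $\Theta$ (see
\cite[Lemma 3.8]{K08} and \cite[Section 2]{CMS}). Let $U_n$ and $u_n$ be as in
the definition of $\DE_{loc}$. By intersecting elements of $\Theta$, we can
choose $\{E_n\}\in\Theta$ with
\[
E_n\subset V_n\cap U_n\cap\{h_n>1/n\}\cap\{|\tilde u|<n\},
\]
such that $Y^{[u]}_{\cdot\wedge\tau_{E_n}}$ is a square integrable martingale and
$Z^{[u]}_{\cdot\wedge\tau_{E_n}}$ is continuous with zero quadratic variation in
$P_m$-measure. Fix $n$ and write $\tau:=\tau_{E_n}$. By Lemma \ref{alg},
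\[
v:=((nh_n)\wedge1)\,\big((-n)\vee u_n\wedge n\big)\in\DE_{V_n,b},
\]
and $\tilde v=\tilde u$ q.e.\ on $E_n$. Let $M$ and $N$ be given by Lemma
\ref{part} for $V=V_n$, and put
\[
S_t:=Z^{[u]}_{t\wedge\tau}-N_{t\wedge\tau}.
\]
By that lemma, applied to the times $\sigma_k\wedge\tau$, it suffices to show
that the continuous process $S$ has locally finite variation $P_x$-a.s.\ for
q.e.\ $x\in E_n$.

For $t<\tau$ we have $S_t=M_t-Y^{[u]}_t-F^{[u]}_t$. The process $F^{[u]}$ has
finitely many jumps on bounded subsets of $[0,\tau)$, because $\tilde u(X)$
agrees there with the c\`adl\`ag process $\tilde v(X^{V_n})$. So $S$ is a
continuous $P_x$-semimartingale for q.e.\ $x\in E_n$, and we must show that
$\langle S\rangle=0$.

Along dyadic grids, the quadratic sums of $S$ tend to zero in measure for
$P_{1_{E_n}\phi\cdot m}$. Along a subsequence they therefore tend to zero
$P_x$-a.s.\ for $m$-a.e.\ $x\in E_n$. Thus there is an $m$-null Borel set
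$\mathcal{B}$ such that $S$ has locally finite variation $P_x$-a.s.\ for every
$x\in E_n\setminus\mathcal{B}$. For q.e.\ $x$ we have
$R^E_11_{\mathcal{B}}(x)=0$, so $P_x(X_t\in\mathcal{B})=0$ for a.e.\ $t>0$. Fix
such $x$ and $t$. On $\{t<\tau\}$ we have $S_{t+s}-S_t=S_s\circ\theta_t$, and on
$\{t\ge\tau\}$ the process $S$ is constant after time $t$. By the Markov
property, $S$ has locally finite variation on $[t,\infty)$ $P_x$-a.s. Hence
$\langle S\rangle$ is constant on $[t,\infty)$. Letting $t\downarrow0$ gives
$\langle S\rangle=0$.

We have discarded countably many exceptional sets, none of which depends on the
partitions. The last assertion follows from $\tau_{E_n}\uparrow\zeta$.\qed

\begin{rem}\label{rk}
{\rm (i) If $u$ satisfies Condition (S) of \cite{MSW}, then
$A^{[u]}=M^{[u]}+N^{[u]}$, and $N^{[u]}-Z^{[u]}$ is continuous and of finite
variation \cite[Remark 2.5]{CMS}. So Theorem \ref{main}(ii) also holds for
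$N^{[u]}$. This covers Fukushima's functional of zero energy for every
$u\in\DE$ and every quasi-regular Dirichlet form.

(ii) If $\psi\equiv1$, the right side of (\ref{key}) is $C\,D(v,v)$. The constant
must depend on $K$. Indeed, let the chain run deterministically through
$1,\dots,2n$ and then be killed, let $m$ be counting measure, and let
$v(j)=j\wedge(2n-j)$. Then $D(v,v)=n$, while a single increment has square
$n^2$.}
\end{rem}

\section{Stochastic Integral and It\^o's Formula}

The integral $\int_0^t\tilde v(X_{s-})dA^{[u]}_s$ is constructed in
\cite[Section 3]{CMS} under the following hypothesis, which was introduced in
\cite{MMS}.

\medskip\noindent{\bf (A2)} \emph{There are $\{V_n\}\in\Theta$, Dirichlet forms
$\eta^{(n)}$ on $L^2(V_n;m)$ with domain $\DE_{V_n}$, and constants $C_n$ such
that $C_n^{-1}\eta^{(n)}_1(f,f)\le\cE_1(f,f)\le C_n\eta^{(n)}_1(f,f)$ for all
$f\in\DE_{V_n}$.}
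\medskip

We first verify it for the part forms, and then turn to the calculus for $X$.

\subsection{Comparison of Part Forms with Dirichlet Forms}

\begin{prop}\label{control}
Every quasi-regular semi-Dirichlet form satisfies (A2), and the forms
$\eta^{(n)}$ can be taken symmetric.
\end{prop}

\begin{proof}
Let $\tilde\cE$ be the symmetric part of $\cE$. Applying (\ref{semi}) with $a=0$
to $u$ and $-u$ gives $\tilde\cE(u^+,u^-)\le0$, so $\tilde\cE$ is positivity
preserving. Define $g\in\DE$ by $\tilde\cE_1(g,\cdot)=(\phi,\cdot)$. Then $g>0$
a.e.\ and $g$ is 1-excessive for $\tilde\cE$. Consequently (cf.\ \cite{MR95})
\[
\cS(f,f'):=\tilde\cE_1(gf,gf'),\qquad D(\cS):=\{f:gf\in\DE\},
\]
is a symmetric Dirichlet form on $L^2(E;g^2m)$. It satisfies $1\in D(\cS)$ and
$\cS\le\cS_1\le2\cS$ on the diagonal.

We check that $\cS$ is quasi-regular. Multiplication by $g$ is an isomorphism
from $D(\cS)$ onto $\DE$, so the two forms have the same nests and the same
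quasi-notions. Since bounded functions are dense in $D(\cS)$, $h$ is an
$\cE_1$-limit of functions dominated by multiples of $g$. As $h>0$ q.e., it
follows that $\tilde g>0$ q.e. Thus every element of $D(\cS)$ has a
quasi-continuous version. Put $k_n:=((nh)\wedge1)/\tilde g\in D(\cS)$. If
$\{\tilde u_j\}\subset\DE$ separates points q.e., so does the family consisting
of the $\tilde u_j/\tilde g$ and the $k_n$. Hence $\cS$ is quasi-regular.

The bounded functions $a_n:=(k_n\vee\frac1n)\wedge n$ and $b_n:=1/a_n$ belong to
$D(\cS)$. On $U_n:=\{h>1/n,\ 1/n<\tilde g<n\}$ they equal $1/\tilde g$ and
$\tilde g$ respectively. Let $\mu_{\langle a\rangle}$ denote the energy measure
of $a$ for $\cS$. Choose $\varepsilon_n>0$ so that
$\mu:=\sum_n\varepsilon_n(\mu_{\langle a_n\rangle}+\mu_{\langle b_n\rangle})$ is
finite. Since $\mu$ is smooth, there is a nest $\{F_n\}$ such that each
$1_{F_n}\cdot\mu$ has a bounded 1-potential \cite[Theorem 2.2.4]{FOT}. The
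Stollmann--Voigt inequality \cite{SV} then provides constants $c_n$ with
\[
\int_{F_n}\tilde f^2d\mu\le c_n\,\cS(f,f),\qquad f\in D(\cS).
\]
Let $V_n$ be the intersection of $U_n$ with the fine interior of $F_n$. Then
$\{V_n\}\in\Theta$.

For bounded $a,f\in D(\cS)$, the Beurling--Deny formula gives
\[
\cS(af,af)\le2\|a\|_\infty^2\,\cS(f,f)+2\int\tilde f^2d\mu_{\langle a\rangle}.
\]
By truncation of $f$, multiplication by $a_n$ and by $b_n$ are therefore bounded
operators on $D(\cS)_{V_n}$. On this space they are multiplication by $1/g$ and
by $g$. Since $\DE_{V_n}=g\,D(\cS)_{V_n}$ and $\cE_1(f,f)=\cS(f/g,f/g)$, we
conclude that $\DE_{V_n}=D(\cS)_{V_n}$ with equivalent norms. Let $\eta^{(n)}$ be
the part of $\cS$ on $V_n$. It is a symmetric Dirichlet form on $L^2(V_n;g^2m)$,
and also on $L^2(V_n;m)$ because $1/n<g<n$ on $V_n$.
\end{proof}

\subsection{It\^o's Formula for $X$}

Let $M^{[u],c}$ denote the continuous martingale part of $Y^{[u]}$.

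\begin{thm}\label{ito}
Let $(\cE,\DE)$ be any quasi-regular semi-Dirichlet form.

(i) For $u,v\in\DE_{loc}$, the integral $\int_0^t\tilde v(X_{s-})dA^{[u]}_s$ of
\cite{CMS} is well defined on $I(\zeta)$. Let $\Phi\in C^2(\mathbb{R}^d)$, with
partial derivatives $\Phi_i$ and $\Phi_{ij}$, and let $u=(u_1,\dots,u_d)$ with
$u_i\in\DE_{loc}$. Then on $I(\zeta)$, $P_x$-a.s.\ for q.e.\ $x$,
\begin{align}
\Phi(\tilde u(X_t))-\Phi(\tilde u(X_0))
={}&\sum_i\int_0^t\Phi_i(\tilde u(X_{s-}))\,dA^{[u_i]}_s\label{itof}\\
&+\frac12\sum_{i,j}\int_0^t\Phi_{ij}(\tilde u(X_s))\,
d\langle M^{[u_i],c},M^{[u_j],c}\rangle_s\notag\\
&+\sum_{0<s\le t}\Big[\Delta\Phi(\tilde u(X_s))
-\sum_i\Phi_i(\tilde u(X_{s-}))\Delta\tilde u_i(X_s)\Big].\notag
\end{align}

(ii) The following holds for q.e.\ $x$. Let $T>0$, and let $\pi_l=(\sigma^l_k)_k$
be random partitions of $[0,T]$ with $|\pi_l|\to0$ in $P_x$-probability. Then
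\[
\sum_k\nabla\Phi(\tilde u(X_{\sigma^l_k}))\cdot
\big(\tilde u(X_{\sigma^l_{k+1}})-\tilde u(X_{\sigma^l_k})\big)
\longrightarrow\sum_i\int_0^T\Phi_i(\tilde u(X_{s-}))\,dA^{[u_i]}_s
\]
in $P_x$-probability on $\{T<\zeta\}$.
\end{thm}

\begin{proof}
Assertion (i) is proved in \cite[Theorems 3.13 and 3.14]{CMS} under (A2), which
holds by Proposition \ref{control}.

For (ii), choose $\{E_n\}$ and $\mathcal{N}$ in Theorem \ref{main} common to
$u_1,\dots,u_d$. It suffices to argue on $\{T<\tau_{E_n}\}$ for
$x\in E_n\setminus\mathcal{N}$. Stopped at $\tau_{E_n}$, each $A^{[u_i]}$ is the
sum of the semimartingale $Y^{[u_i]}+F^{[u_i]}$ and the continuous process
$Z^{[u_i]}$. The discrete covariations of the semimartingales along $\pi_l$
converge to their brackets, uniformly in time and in probability
\cite[Section II.6]{P}. The terms involving some $Z^{[u_i]}$ tend to zero, by
Theorem \ref{main}(ii) and the Cauchy--Schwarz inequality.

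Every subsequence therefore has a further subsequence along which, $P_x$-a.s.,
the mesh tends to zero and the path $\tilde u(X)$ has quadratic covariations in
F\"ollmer's sense, with continuous parts
$\langle M^{[u_i],c},M^{[u_j],c}\rangle$. For such a path, F\"ollmer's theorem
\cite{F1} says that the Riemann sums converge to the left side of (\ref{itof})
minus the last two terms on the right, at $t=T$. By (i), this limit is the
stated sum of integrals.
\end{proof}

\section{Some Examples}

In the first example there are no transition densities.

\begin{exa}
{\rm Let $m$ be the standard Gaussian product measure on
$E=\mathbb{R}^{\mathbb{N}}$, and let $X$ be the Ornstein--Uhlenbeck process, whose
form is the closure of $\int\nabla u\cdot\nabla v\,dm$. Under $P_x$, the
coordinates of $X_t$ are independent Gaussian variables of variance $1-e^{-2t}$.
By Kakutani's theorem, the law of $X_t$ is singular to $m$ for all $x$ and $t$.
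So convergence under $P_m$ cannot be transferred to $P_x$ by absolute continuity,
even away from time zero. Nevertheless, by Theorem \ref{main} and Remark
\ref{rk}, $\tilde u(X)$ is a Dirichlet process under $P_x$ for each $u\in\DE$
and q.e.\ $x$.}
\end{exa}

The second example shows that Theorem \ref{main}(ii) is false for partitions
that may anticipate the path.

\begin{exa}
{\rm Let $X$ be Brownian motion on $\mathbb{R}/2\pi\mathbb{Z}$ with uniform
initial law, so that $\DE=H^1$ and $Z^{[u]}=N^{[u]}$. For a continuous path
$\omega$, let $\|\omega\|_*$ be the supremum of $Q_\pi(\omega)^{1/2}$ over all
partitions of $[0,1]$. Rational partitions give the same supremum. Suppose that
$\|N^{[u]}\|_*<\infty$ a.s.\ for every $u\in H^1$. The functionals
$u\mapsto Q_\pi(N^{[u]})^{1/2}$ are sublinear and continuous in probability, so
by Banach's principle $\|N^{[u]}\|_*$ is bounded in probability on bounded
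subsets of $H^1$.

Take $u_n(x)=n^{-1}\sin nx$. Then
$N^{[u_n]}_t=-\int_0^t\cos(nX_s)\,dX_s+O(1/n)$, which converges in law in
$C[0,1]$ to a Brownian motion of variance $1/2$. This is a contradiction, because
the sets $\{\|\omega\|_*\le c\}$ are closed and have Wiener measure zero (see
\cite{T}).

Hence for some $u\in H^1$ we have $\|N^{[u]}\|_*=\infty$ with positive
probability. A partition has at most $1/\varepsilon$ intervals longer than
$\varepsilon$. So on this event there are partitions with arbitrarily small mesh
and arbitrarily large quadratic sums.}
\end{exa}

The last example shows that Proposition \ref{control} cannot be improved to
$V_n=E$, and that Oshima's condition $(\cE.5)$, unlike (A1) and (A2), is a real
restriction.

\begin{exa}
{\rm Let $0<\alpha<1$, $E=\mathbb{R}$ and $m(dx)=e^{-2x-|x|}dx$. For compactly
supported Lipschitz functions put
\[
\mathcal{B}(f,g):=\int_{\mathbb{R}}\int_0^\infty(f(x)-f(x+y))\,g(x)\,
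\frac{dy\,dx}{y^{1+\alpha}},\qquad
\cE(u,v):=\mathcal{B}(e^{-x}u,e^{-x}v).
\]
The symbol of $\mathcal{B}$ is a positive multiple of $(-i\xi)^\alpha$. So
$\mathcal{B}$ is sectorial, and $\mathcal{B}(f,f)$ is a multiple of the squared
$\dot H^{\alpha/2}$-norm. By Sobolev's inequality it dominates a multiple of
$\int f^2e^{-|x|}dx$. Hence $\cE$ is closable on $L^2(m)$, with domain
$e^x\dot H^{\alpha/2}$. Property (\ref{semi}) holds because $e^{-x}$ is
decreasing. The closure is thus a regular semi-Dirichlet form.

Let $\chi\in C_0^\infty(1,4)$ equal $1$ on $[2,3]$, and put
$u_R(x):=e^x\chi(x/R)$ for $R\ge2$. By scaling,
$\cE_1(u_R,u_R)\le c_1R^{1-\alpha}$. The function
$\Phi(t):=\frac12t\sin\log|t|$ is a normal contraction, and
$e^{-x}\Phi(u_R(x))=\frac12\sin x$ on $[2R,3R]$. Therefore
$\cE(\Phi(u_R),\Phi(u_R))\ge c_2R$ with $c_2>0$. Normal contractions do not
increase the energy of a Dirichlet form, so $\cE_1$ is not comparable on $\DE$ to
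$\eta_1$ for any Dirichlet form $\eta$.

Condition $(\cE.5)$, as stated in \cite{MSW}, implies that the energy of a normal
contraction of $u$ is at most a constant times $\cE_1(u,u)$ when
$\|u\|_\infty=1$. Dividing $u_R$ and $\Phi(u_R)$ by $\|u_R\|_\infty$ shows that
it fails. Theorems \ref{main} and \ref{ito} apply to this form all the same.}
\end{exa}

\end{document}
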